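\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\M}{\operatorname{\mathbb M}}
\newcommand{\LL}{\operatorname{\mathcal L}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tL}{\widetilde L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{When a grading makes a Leavitt path algebra graded von Neumann regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16E50, 16W50}
\keywords{Leavitt path algebras, group gradings, graded von Neumann regular rings}

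\begin{document}

\begin{abstract}
Hazrat proved that every Leavitt path algebra is graded von Neumann regular for its canonical grading. Here we consider \emph{all} gradings of the Leavitt path algebra of an arbitrary graph by an abelian group, or more generally by a locally residually finite group, with no relation assumed between the grading and the graph. We prove that the algebra is graded regular if and only if its identity component is algebraic, if and only if this component is regular, $\pi$-regular, or locally finite dimensional. We also characterise the regular elements of a Leavitt path algebra.
\end{abstract}

\maketitle

\setcounter{section}{1}

An element $x$ of a ring $A$ is \emph{regular} if $x\in xAx$. The ring is (von Neumann) regular if all its elements are regular, and \emph{$\pi$-regular} if every element has a regular power. A ring graded by a group $\Ga$ with identity $\ep$ is \emph{graded regular} if its homogeneous elements are regular. In that case $A_\ep$ is regular. The polynomial ring $K[x]$ shows that the converse fails in general.

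Let $L$ be the Leavitt path algebra of a graph over a field. Abrams and Rangaswamy~\cite{AR} showed that $L$ is regular if and only if it is $\pi$-regular, if and only if it is locally matricial, and that this happens only for acyclic graphs. Hazrat~\cite{H} showed that $L$ is always graded regular for its canonical $\mathbb Z$-grading. L\"annstr\"om~\cite{La} extended this to regular coefficient rings. He also proved that a graded ring is graded regular precisely when its identity component is regular and the grading is nearly epsilon-strong. Gradings given by weights on the edges have the latter property~\cite{NO}. The most general result we know is that of Steinberg and van Wyk~\cite{SW}, who characterised graded regularity of an ample groupoid algebra for gradings coming from cocycles on the groupoid.

In all these results on Leavitt path algebras the grading is read off from the graph: the idempotents $\mu\mu^*$ are homogeneous, and the grading is compatible with the canonical one. A general grading has neither property. For instance, outside characteristic $2$, every automorphism of order two defines a grading. In this note we drop these assumptions. We prove (Theorem~\ref{main}) that, for any graph, any field and any grading of the algebra $L$ by a locally residually finite group,
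\begin{align*}
L\text{ is graded regular}&\iff L_\ep\text{ is regular}\iff L_\ep\text{ is $\pi$-regular}\\
&\iff L_\ep\text{ is algebraic}\iff L_\ep\text{ is locally finite dimensional.}
\end{align*}
Over a perfect field, $L_\ep$ is then locally semisimple. The groups allowed include all abelian groups, which is the setting of~\cite{H}, and all free, linear and locally finite groups. For gradings compatible with the canonical one, the group can be arbitrary. The canonical grading, whose zero component is locally matricial, gives Hazrat's theorem, and the trivial grading gives the equivalence of regularity, $\pi$-regularity and local finiteness in~\cite{AR}. We also remove homogeneity from Hazrat's theorem in another sense: an arbitrary $x\in L$ is regular if and only if $xL$ is closed in the topology defined by the canonical grading (Proposition~\ref{closed}).

The proof runs as follows. Regularity can only fail if an operator $\sum_e e\otimes e^*$ has a fixed vector in a suitable bimodule (\S\ref{env}). To exclude fixed vectors we must compare the given grading with the canonical one. The key fact is a rigidity property: the homogeneous components of a long path have large canonical degree (Proposition~\ref{long}). Levitzki's theorem on nil semigroups then does the rest (\S\ref{nilsec}). Rigidity can fail on cycles without exits, and these are treated separately in \S\ref{noexit}.

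\subsection{Leavitt path algebras and their gradings}\label{prelim}

Throughout, $K$ is a field, $E=(E^0,E^1,r,s)$ is an arbitrary graph, and tensor products are over $K$. The algebra $L=\LL_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$, for $e\in E^1$, subject to
\[
s(e)e=er(e)=e,\qquad r(e)e^*=e^*s(e)=e^*,\qquad e^*f=\delta_{ef}\,r(e),
\]
and to $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty. We refer to~\cite{AAS} for the basic theory. Paths are linearly independent, the monomials $\mu\nu^*$ span $L$, and finite sums of distinct vertices are local units. We write $\tL=K1\oplus L$.

Since two gradings are in play, we call the canonical degree the \emph{height}. Thus $L^{(n)}$ is spanned by the $\mu\nu^*$ with $|\mu|-|\nu|=n$, its elements are called \emph{pure} of height $n$, and $L^{(\ge n)}=\bigoplus_{k\ge n}L^{(k)}$. For $\ell\ge1$ put
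\[
L^{[\ell]}=\operatorname{span}\{\mu\nu^*:|\nu|\le\ell\},\qquad
\cP_\ell=\operatorname{span}\{\mu\nu^*:|\nu|\le\ell<|\mu|\}.
\]
Then $L^{[\ell]}L^{[\ell']}\subseteq L^{[\ell+\ell']}$, and $\cP_\ell$ is a subalgebra containing $L^{[\ell]}\cap L^{(\ge\ell+1)}$.

We now fix a group $\Ga$ and a grading $L=\bigoplus_{\ga\in\Ga}L_\ga$ by $K$-subspaces. The words \emph{degree} and \emph{homogeneous} refer to this grading, and $a_\ga$ is the component of $a$ of degree $\ga$. The element $1\in\tL$ has degree $\ep$ and height $0$. The grading is \emph{compatible} if every $L^{(n)}$ is a $\Ga$-graded subspace. The group $\Ga$ is \emph{locally residually finite} if its finitely generated subgroups are residually finite.

For a subgroup $\Ga_0$ we write $L_{\Ga_0}=\bigoplus_{\ga\in\Ga_0}L_\ga$. The projection $\pr:L\to L_{\Ga_0}$ is a map of $L_{\Ga_0}$-bimodules. Recall that a module is \emph{nonsingular} if no nonzero element has an essential annihilator.

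\begin{lemma}\label{support}
\begin{enumerate}[\upshape(1)]
\item For homogeneous $x_1,\dots,x_m\in L$ there is an idempotent $f\in L_\ep$ such that $fx_i=x_i$ for all $i$, and $af=0$ whenever $a\in L$ and $ax_i=0$ for all $i$.
\item Let $A=L_{\Ga_0}$. Then $x\in Ax$ for all $x\in A$, and $A$ is a nonsingular left $A$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Every left ideal of $L$ is projective~\cite[Theorem~3.7]{AG}, and hence so is every submodule of $L^m$. Let $x=(x_i)\in L^m$ be arbitrary and let $u$ be a sum of vertices with $ux=x$. The surjection $Lu\to Lx$ splits. The image $f'$ of $x$ under a splitting satisfies $f'x=x$, and $ax=0$ implies $af'=0$.

In (1) the annihilator of $x$ is a graded left ideal, so $f=f'_\ep$ has the same two properties. If $u$ is enlarged so that $uf=f$, then $(u-f)x=0$, which gives $f=f^2$.

In (2) let $0\ne x\in A$. Then $\pr(u)x=x$, and $A\pr(f')$ is a nonzero left ideal that meets the annihilator of $x$ trivially.
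\end{proof}

We call $f$ a \emph{support} of $x_1,\dots,x_m$. The next lemma uses the duality for finite gradings of Cohen and Montgomery~\cite{CM}. We include a proof of the form we need.

\begin{lemma}\label{core}
Let $A$ be a left nonsingular algebra with $x\in Ax$ for all $x$, graded by a finite group $Q$. Then every essential left ideal $\fa$ contains a graded essential left ideal.
\end{lemma}

\begin{proof}
Make $M=A\otimes KQ$ a left module by $a(x\otimes g)=\sum_q a_qx\otimes qg$, graded by $M_g=A\otimes g$. The maps $\iota_g(x)=\sum_qx_q\otimes qg$ are injective and $A$-linear, and $M=\bigoplus_g\iota_g(A)$. So $M$ is nonsingular.

Let $M'=\fa\otimes KQ$, and let $M''$ be a graded submodule maximal with $M'\cap M''=0$. The graded left ideal $\fd=\bigcap_g\iota_g^{-1}(M'\oplus M'')$ meets every nonzero graded left ideal. It is therefore essential, since the components of a nonzero element can be moved into $\fd$ one at a time by homogeneous left multiplications that keep the element nonzero.

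For $x\in\fd$ we have $x\otimes\sum_gg=\sum_g\iota_g(x)\in M'\oplus M''$. Its $M''$-component depends $A$-linearly on $x$ and vanishes on the essential submodule $\fa\cap\fd$. By nonsingularity it vanishes on $\fd$. Hence $\fd\subseteq\fa$.
\end{proof}

\subsection{The enveloping algebra and regular elements}\label{env}

We use the bimodule of noncommutative differentials, as in~\cite{CQ}. For related uses of Hochschild homology and of power series completions of Leavitt path algebras, see~\cite{AC,AB}.

Let $\Lambda=\tL\otimes\tL^{\rm op}$, so that $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. Let $\mathbf m(a\otimes b)=ab$ and $\Omega=\ker\mathbf m$. The left ideal $\Omega$ is generated by the elements $\delta(a)=a\otimes1-1\otimes a$, and
\begin{equation}\label{leibniz}
\delta(ab)=(a\otimes1)\delta(b)+(1\otimes b)\delta(a).
\end{equation}
For a finite set $F$ of edges, put
\[
\Phi_F=\sum_{e\in F}e\otimes e^*,\qquad \eta_F=\sum_{e\in F}s(e)\otimes ee^*.
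\]
Then $\Phi_F-\eta_F\in\Omega$, and $\Phi_F^n=\sum_\alpha\alpha\otimes\alpha^*$, summed over the paths of length $n$ with edges in $F$. We call a right $\Lambda$-module $B$ \emph{transient} if, for every finite $F$, the only $b\in B$ with $b\Phi_F=b$ is $0$.

\begin{lemma}\label{factor}
\begin{enumerate}[\upshape(1)]
\item For every column $\xi\in\Omega^m$ there are a finite set $F$ of edges, $c\in\Lambda^m$ and $\omega\in\Omega$ such that $\xi=c(1-\Phi_F)=c\,\omega$.
\item If $\fa\subseteq\Lambda^m$ is a right submodule and $\Lambda^m/\fa$ is transient, then $\fa\cap\Omega^m\subseteq\fa\Omega$.
\item Let $x_1,\dots,x_m\in L$, and let $\fa$ be generated by the two columns $(x_i\otimes1)_i$ and $(1\otimes x_i)_i$. If $\Lambda^m/\fa$ is transient, then there are $\theta,\theta'\in\Lambda$ with
\begin{equation}\label{theta}
\mathbf m(\theta)=\mathbf m(\theta')=1,\qquad (x_i\otimes1)\theta=(1\otimes x_i)\theta'\quad\text{for all }i,
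\end{equation}
and every $x_i$ is regular in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{leibniz} there are finite sets $F\subseteq E^1$ and $U\subseteq E^0$, with $s(F)\cup r(F)\subseteq U$, such that the entries of $\xi$ lie in the left ideal generated by the $\delta(a)$ with $a\in U\cup F\cup F^*$. Let $U'$ consist of $U$ and $1-\sum_{u\in U}u$, and put
\[
p=1-\sum_{e\in F}ee^*,\qquad g=\sum_{u\in U'}up\otimes up,\qquad \omega=1-\Phi_F-g.
\]
Since $\mathbf m(g)=p$, we have $\omega\in\Omega$. The left annihilator $\mathfrak c$ of $g$ contains $u\otimes u'$ for distinct $u,u'\in U'$, and $1\otimes e$ and $e^*\otimes1$ for $e\in F$. So the left ideal $\mathfrak c(1-\Phi_F)$ contains
\[
u\otimes u',\qquad 1\otimes e-e\otimes r(e),\qquad e^*\otimes1-r(e)\otimes e^*.
\]
It therefore contains $\delta(u)=\sum_{u'\ne u}(u\otimes u'-u'\otimes u)$, and then also
\begin{align*}
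\delta(e)&=(e\otimes1)\delta(r(e))-\big(1\otimes e-e\otimes r(e)\big),\\
\delta(e^*)&=(1\otimes e^*)\delta(r(e))+\big(e^*\otimes1-r(e)\otimes e^*\big).
\end{align*}
Thus $\xi=c(1-\Phi_F)$ with $cg=0$, as required.

(2) Write $\xi\in\fa\cap\Omega^m$ as in (1). The class of $c$ modulo $\fa$ is fixed by $\Phi_F$. So $c\in\fa$ and $\xi=c\,\omega\in\fa\Omega$.

(3) By (2) there are $\omega_1,\omega_2\in\Omega$ with $\delta(x_i)=(x_i\otimes1)\omega_1+(1\otimes x_i)\omega_2$ for all $i$. Take $\theta=1-\omega_1$ and $\theta'=1+\omega_2$. For $x=x_i$ we get
\[
(x\otimes1)\theta\in(x\tL\otimes\tL)\cap(\tL\otimes\tL x)=x\tL\otimes\tL x.
\]
Applying $\mathbf m$ gives $x\in x\tL x=xLx$.
\end{proof}

This already determines the regular elements of $L$.

\begin{proposition}\label{closed}
An element $x\in L$ is regular if and only if
\[
xL=\bigcap_{n\ge1}\big(xL+L^{(\ge n)}\big).
\]
\end{proposition}

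\begin{proof}
Suppose $x=xyx$ and $a$ lies in the intersection. Then $(1-xy)a$ lies in $(1-xy)L^{(\ge n)}$ for all $n$, so it is zero and $a\in xL$.

Conversely, let $M=\tL/x\tL$ and $N=\tL/\tL x$. The images $M_n$ of $L^{(\ge n)}$ in $M$ have zero intersection. If $b\in M\otimes N$ is fixed by $\Phi_F$, then $b=b\Phi_F^k$ for all $k$, so $b\in\bigcap_n(M_n\otimes N)=0$. Now apply Lemma~\ref{factor}(3) with $m=1$.
\end{proof}

The condition clearly holds when $x$ is pure, which gives a short proof of Hazrat's theorem. We need one more property of $\Omega$.

\begin{lemma}\label{deriv}
There is a left $\Lambda$-linear map $\partial:\Omega\to\Lambda$ with $\partial(\Phi_F-\eta_F)=\eta_F$ for every finite $F$.
\end{lemma}

\begin{proof}
Put $d(1)=d(v)=0$, $d(e)=s(e)\otimes e$ and $d(e^*)=-e^*\otimes s(e)$, and extend $d$ by the rule \eqref{leibniz}. We have
\[
d(e^*f)=e^*s(f)\otimes f-e^*\otimes s(e)f=0,\qquad d(ee^*)=s(e)\otimes ee^*-ee^*\otimes s(e),
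\]
so $d$ respects the defining relations and gives a derivation $\tL\to\Lambda$. Define $\partial(\sum a_i\otimes b_i)=\sum(1\otimes b_i)d(a_i)$. The Leibniz rule shows that $\partial$ is $\Lambda$-linear on elements with $\sum a_ib_i=0$. Finally, $\partial(\Phi_F-\eta_F)=\sum_{e\in F}(1\otimes e^*)d(e)=\eta_F$.
\end{proof}

\subsection{Homogeneous components of long paths}

The following rigidity property makes no assumption on $L_\ep$.

\begin{proposition}\label{long}
Let $F$ be a finite set of edges. Suppose that either
\begin{enumerate}[\upshape(a)]
\item $\Ga$ is locally residually finite and no edge of $F$ lies on a cycle without exits, or
\item the grading is compatible.
\end{enumerate}
Then there is an $\ell$ such that $\alpha_\ga\in\cP_\ell$ for all sufficiently long paths $\alpha$ in $F$ and all $\ga\in\Ga$.
\end{proposition}

\begin{proof}
In case (b), choose $\ell$ with $e_\ga\in L^{[\ell]}\cap L^{(1)}$ for all $e\in F$ and all $\ga$. A product of $n$ elements of this space lies in $L^{[\ell]}\cap L^{(n)}$, and the claim follows. We now assume (a), and write $\Phi=\Phi_F$ and $\eta=\eta_F$.

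\smallskip
\noindent{\bf I. A right inverse.}
Let $\rho:\tL\to\tL\otimes K\Ga$ be the homomorphism $\rho(a)=\sum a_\ga\otimes\ga$. Put $\cR=\tL\otimes K\Ga\otimes\tL^{\rm op}$, and define homomorphisms $\psi_1,\psi_2:\Lambda\to\cR$ by
\[
\psi_1(a\otimes b)=\sum_\ga a_\ga\otimes\ga\otimes b,\qquad
\psi_2(a\otimes b)=\sum_\ga a\otimes\ga^{-1}\otimes b_\ga.
\]
For $a\in L_\ga$ we have $\psi_1(\delta(a))=\ga\,\psi_2(\delta(a))$. Hence $\cR\psi_1(\Omega)=\cR\psi_2(\Omega)$; call this left ideal $\mathfrak J$. Through $\psi_1$, the ring $\cR$ is a free right $\Lambda$-module with basis $\Ga$. So $\mathfrak J\cong\cR\otimes_\Lambda\Omega$, and there is a left $\cR$-linear map $\partial_1:\mathfrak J\to\cR$ with $\partial_1\psi_1=\psi_1\partial$ on $\Omega$.

Write $\psi_1(\Phi-\eta)$ as a left $\cR$-linear combination of elements $\psi_2(\xi_j)$ with $\xi_j\in\Omega$, and apply Lemma~\ref{factor}(1) to $(\xi_j)$. We obtain $C\in\cR$, $\omega\in\Omega$ and a finite set $F'$ of edges such that, with $\Phi'=\psi_2(\Phi_{F'})$,
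\[
\psi_1(\Phi-\eta)=C(1-\Phi')=C\psi_2(\omega).
\]
Applying $\partial_1$ gives $\psi_1(\eta)=CD$, where $D=\partial_1\psi_2(\omega)$.

Complete $\tL$, $\tL\otimes K\Ga$ and $\cR$ with respect to the height of the first factor. That is, allow series $\sum_{k\ge k_0}y_k$ in which $y_k$ has first factor of height $k$. As $\Phi'$ has height $1$, the series $Y=-\sum_{k\ge0}(\Phi')^kD$ converges, and
\begin{equation}\label{inverse}
\psi_1(\eta-\Phi)\,Y=CD=\psi_1(\eta).
\end{equation}

\smallskip
\noindent{\bf II. Evaluation along an infinite path.}
Let $e_1e_2\cdots$ be an infinite path in $F$, and put $v_i=s(e_{i+1})$. Let $N$ be the direct limit of the left modules $Lv_0\to Lv_1\to\cdots$, where the maps are right multiplication by $e_1,e_2,\dots$. The images $n_i$ of the $v_i$ are nonzero and satisfy $n_i=e_{i+1}n_{i+1}$. The module $N$ is graded by height, with $n_i$ of height $-i$. Choose linear functionals $\varphi_j$ on $N$ such that $\varphi_j(n_j)=1$ and $\varphi_j$ vanishes in all heights other than $-j$.

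The space $(\tL\otimes K\Ga)\otimes N$ is a right $\cR$-module. Working height by height, define elements of the completion of $L\otimes K\Ga$ by
\[
G(i,j)=\rho(v_i)\,(\id\otimes\varphi_j)\big((1\otimes n_i)Y\big),\qquad i,j\ge0.
\]
Since $(1\otimes n_i)\psi_1(\eta)=\rho(v_i)\otimes n_i$ and $(1\otimes n_i)\psi_1(\Phi)=\rho(e_{i+1})\otimes n_{i+1}$, equation \eqref{inverse} gives
\begin{equation}\label{green}
G(i,j)-\rho(e_{i+1})G(i+1,j)=\delta_{ij}\,\rho(v_i).
\end{equation}
The formula for $Y$ yields two properties, both uniform in the infinite path.
\begin{enumerate}[(i)]
\item There are an $\ell_1$ and a finitely generated subgroup $\Ga_1$ such that all terms of all $G(i,j)$ lie in $L^{[\ell_1]}\otimes K\Ga_1$.
\item The least height occurring in $G(0,j)$ tends to infinity with $j$.
\end{enumerate}
For (i), note that the first factors of $(\Phi')^k$ are paths. For (ii), the terms of $G(0,j)$ below a given height come from finitely many terms of $Y$. The third factors of these involve finitely many heights, whereas $\varphi_j(bn_0)=0$ for pure $b$ of height other than $-j$.

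\smallskip
\noindent{\bf III. $G(i,j)=0$ for $i>j$.}
Put $h=G(i,j)$ and $\alpha_n=e_{i+1}\cdots e_n$ for $n>i$. By \eqref{green},
\begin{equation}\label{divisible}
h=\rho(\alpha_n)G(n,j)\qquad\text{for all }n>i.
\end{equation}
Suppose $h\neq0$. Let $\sum_gx_g\otimes g$ be its term of least height, and pick $g_0$ with $x=x_{g_0}\ne0$. As $x$ is pure, $x=xyx$ for a pure $y$ of opposite height.

For each $e\in F$ whose source emits another edge, fix such an edge $e'\in E^1$. By (a), $e_k'$ is defined for infinitely many $k$. Choose a finitely generated subgroup $\Ga_0\supseteq\Ga_1$ such that $A=L_{\Ga_0}$ contains $xy$, the edges $e$ and $e'$ for $e\in F$, and their ghosts. We claim that
\[
\fa=\{a\in A:a\alpha_n=0\text{ for some }n\}
\]
is an essential left ideal of $A$.

Let $a\in A\setminus\fa$. For a large $n$ we have $a\alpha_n=\sum_l k_l\mu_l$, with $k_l\in K^\times$ and distinct paths $\mu_l$ ending at $v_n$. Let $\mu_1$ be a shortest one. There are infinitely many paths $\tau=e_{n+1}\cdots e_ke'_{k+1}$, and none is an initial segment of another. So we can choose $\tau$ such that $\nu=\mu_1\tau$ is longer than every $\mu_l$ and is an initial segment of none of the infinite paths $\mu_le_{n+1}e_{n+2}\cdots$. Then $\nu^*a\alpha_{n'}=0$ for large $n'$. On the other hand, $\nu^*a\alpha_n$ equals $k_1\tau^*$ plus a combination of ghosts of shorter terminal segments of $\tau$. It is thus a nonzero element of $A$. Applying $\pr$ to both statements shows that $\pr(\nu^*)a$ is a nonzero element of $\fa$. This proves the claim.

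Choose a finite quotient $Q$ of $\Ga_0$ in which the finitely many $g$ with $x_g\ne0$ remain distinct. Write the image of $h$ as $\sum_{q\in Q}h_q\otimes q$. If $q_0$ is the image of $g_0$, then the series $h_{q_0}$ has lowest term $x$. By Lemmas~\ref{support} and~\ref{core}, $\fa$ contains a $Q$-graded essential left ideal $\fd$. If $a\in\fd$ has $Q$-degree $q$, then $\rho(a)$ has image $a\otimes q$, and $\rho(a)h=0$ by \eqref{divisible}. Hence $\fd h_{q_0}=0$.

Now take $0\ne a\in\fd\cap Axy$. Its term $a_0$ of least height satisfies $a_0=a_0xy$, because $xy$ is an idempotent of height $0$. So $a_0x\neq0$, and $ah_{q_0}\ne0$. This contradiction shows that $h=0$.

\smallskip
\noindent{\bf IV. Finite paths.}
By III and \eqref{green}, $G(j,j)=\rho(v_j)$ and $G(0,j)=\rho(e_1\cdots e_j)$. So (i) and (ii) apply to $\rho(\alpha')$ for every path $\alpha'$ that extends to an infinite path in $F$. A long path $\alpha$ in $F$ repeats an edge among its last $|F|+1$ edges. Hence $\alpha=\alpha'\alpha''$ with $\alpha'$ of this kind and $|\alpha''|\le|F|$. There are finitely many possibilities for $\alpha''$. It follows that $\rho(\alpha)\in L^{[\ell]}\otimes K\Ga$ for a fixed $\ell$, and that all heights in $\rho(\alpha)$ exceed $\ell$ once $\alpha$ is long enough. Then every $\alpha_\ga$ lies in $\cP_\ell$.
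\end{proof}

\subsection{Nilpotence}\label{nilsec}

We use two classical theorems. By Levitzki's theorem, in a multiplicative semigroup of nilpotent $n\times n$ matrices over a division ring, every product of $n$ elements is zero (see~\cite{K}). By Amitsur's theorem, the algebra generated by generic $d\times d$ matrices embeds in a division ring (see~\cite{R}). We write $\mathbf e_{g,h}$ for matrix units.

\begin{lemma}\label{nil}
Suppose that $L_\ep$ is $\pi$-regular. Let $S\subseteq\Ga$ be finite, and let $X\subseteq\M_S(L)$ be a finite set of matrices of the form $a\,\mathbf e_{g,h}$ with $a\in\cP_\ell\cap L_{g^{-1}h}$. Then all sufficiently long products of elements of $X$ are zero.
\end{lemma}

\begin{proof}
Choose a finite subgraph $H$ such that the entries of the matrices in $X$ lie in the subalgebra $\cP$ spanned by the $\mu\nu^*$ with $\mu,\nu$ in $H$ and $|\nu|\le\ell<|\mu|$. Let $\beta_1,\dots,\beta_n$ be the paths of length $\ell$ in $H$. For $z\in\cP$, the element $z\beta_j$ is a combination of paths in $H$ of length greater than $\ell$. Reading paths as words in the edges, we obtain a homomorphism into matrices over a free algebra,
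\[
\chi:\cP\longrightarrow\M_n(K\langle H^1\rangle),\qquad \chi(z)=(\beta_i^*z\beta_j)_{i,j}.
\]
If $\chi(z)=0$, then $z\beta_j=0$ for all $j$, and so $z\cP=0$.

We first show that $1-\chi(w)$ is left invertible for every $w\in\cP\cap L_\ep$. Let $u$ be the $\ep$-component of a local unit for $w$, so that $uw=wu=w$. There are $k\ge1$ and $y\in L_\ep$ with $(u-w)^k=(u-w)^ky(u-w)^k$. Multiply by $w$ on both sides. As $w\in L^{(\ge1)}$, the element $1-w$ is not a zero divisor in $\tL$, and cancelling gives $w^2=wyw(1-w)^k$. Since $1=w^2+(1+w)(1-w)$, there is a $y'\in\tL$ with $y'(1-w)=1$. For all $m$,
\[
y'-1=w+\dots+w^m+y'w^{m+1}.
\]
Taking $m$ large shows that $y'-1$ is a sum of pure components of $w+\dots+w^m$. So $y'-1\in\cP$, and $1+\chi(y'-1)$ is the required left inverse.

Let $z\in\cP\cap L_\ep$, and substitute $d\times d$ matrices over the algebraic closure of $K$ for the edges. If the resulting value of $\chi(z)$ had an eigenvalue $\lambda\ne0$, we could choose a polynomial $q$ over $K$ with $q(0)=0$ and $q(\lambda)=1$. Then $w=q(z)$ would contradict the previous paragraph. So every such value is nilpotent, and hence so is the value of $\chi(z)$ at generic $d\times d$ matrices.

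A product of elements of $X$ has the form $a\,\mathbf e_{g,h}$, where either $g\ne h$ or $a\in\cP\cap L_\ep$. After applying $\chi$ and substituting generic matrices, these products therefore form a nil semigroup. By the theorems of Amitsur and Levitzki, products of $n|S|$ factors become zero, for every $d$. No nonzero element of a free algebra vanishes on generic matrices of all sizes. So the entries of these products lie in $\ker\chi$, and products of $n|S|+1$ factors are zero.
\end{proof}

\subsection{Cycles without exits}\label{noexit}

We call a right $\Lambda$-module $B$ \emph{graded} if $B=\bigoplus_{\ga\in\Ga}B_\ga$ with $B_\ga(\tL_{\ga'}\otimes\tL)\subseteq B_{\ga\ga'}$. Only the degree of the first factor is counted.

\begin{proposition}\label{cycle}
Suppose that $\Ga$ is locally residually finite and $L_\ep$ is $\pi$-regular. Let $c$ be a positive power of a cycle without exits, and let $B$ be a graded right $\Lambda$-module. If $b\in B$ and $b=b(c\otimes c^*)$, then $b=0$.
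\end{proposition}

\begin{proof}
Let $v=s(c)$. The corner $R=vLv$ is a Laurent polynomial ring over $K$, in which $c$ is a nonconstant unit with inverse $c^*$. The ideal $J=LvL$ is the ring of finitely supported matrices over $R$ on some index set, with $v$ as a diagonal matrix unit~\cite[\S2.7]{AAS}. In particular $vL$ and $Lv$ are free $R$-modules. Let $T$ be scalar multiplication by $c$ on this matrix ring. It is an $L$-bimodule automorphism of $J$ with $T(v)=c$.

Choose a finitely generated $\Ga_0$ such that $A=L_{\Ga_0}$ contains $R$, and put $I=AvA$. Then $T(I)=I$.

\smallskip
\noindent{\bf I. A homogeneous idempotent of finite rank.}
Let $f\in L_\ep$ be a support of the components $v_\ga$ of $v$, so that $fv=v$. We show that the left $R$-module $vAf$ is finitely generated.

The set $\fa$ of $a\in A$ for which $vAa$ has finite rank over $R$ is an ideal containing $I$. It is essential as a left ideal, since $a\notin\fa$ implies $0\ne vAa\subseteq I$. Choose a finite quotient $Q$ of $\Ga_0$ that separates the degrees occurring in $v$. By Lemma~\ref{core}, $\fa$ contains a $Q$-graded essential left ideal $\fd$. Take $0\ne x\in\fd\cap Av$, and $y\in vL$ such that $r=yx\ne0$. As $r\in R\subseteq A$, we have $r=\pr(y)x\in\fd$. So the $Q$-components $r_q$ lie in $\fa$.

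Since $Lv$ is torsion-free over $R$, we have $ar=0$ if and only if $av=0$. Applying this to $Q$-homogeneous $a$ shows that the families $(r_q)$ and $(v_\ga)$ have the same left annihilator in $A$, which is that of $f$. Thus $vAf$ embeds in $\bigoplus_qvAr_q$ and has finite rank. Being a submodule of the free module $vL$, it is finitely generated.

\smallskip
\noindent{\bf II. A central element.}
Given finitely many $y\in vA$, there is a $w\in I$ with $yw=y$ for all of them. Indeed, choose a local unit $\sum x_iy_i\in J$ for them, with $x_i\in Lv$ and $y_i\in vL$. As $yx_i\in R\subseteq A$, we have $yx_i=y\pr(x_i)$. Applying $\pr$ to $y=\sum(yx_i)y_i$ shows that $w=\sum\pr(x_i)\pr(y_i)$ works. By symmetry, $x\in Ix$ for all $x\in I$.

Choose such a $w$ for generators of $vAf$, and put $p=fwf\in I$. Then $I(f-p)=0$. So every $x\in(f-p)I$ satisfies $x\in Ix=0$, and $(f-p)I=0$ as well. Hence $p$ is the identity of the ideal $fIf$ of $fAf$. The elements
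\[
t=T(p),\qquad t'=T^{-1}(p)
\]
are central in $fAf$, and
\[
tt'=p,\qquad pv=v,\qquad vp=vf,\qquad vt=cf.
\]

The homomorphism $fL_\ep f\to pJp$, $a\mapsto ap$, is injective: if $ap=0$, then $av=0$, so $av_\ga=0$ for all $\ga$, and $a=af=0$. As $pJp$ lies in some $\M_n(R)$, the idempotent $f$ is a finite sum of orthogonal primitive idempotents of $L_\ep$.

Suppose $b\neq0$. We have $b=b(v\otimes v)$ and $b(c\otimes1)=b(1\otimes c)$. Also $b(f\otimes1)\ne0$, because $fv=v$. Choose one of the primitive idempotents $u$ with $b'=b(u\otimes1)\ne0$, and replace $p,t,t'$ by $up,ut,ut'$. The displayed identities give
\begin{equation}\label{eigen}
b'(p\otimes1)=b',\qquad b'(t\otimes1)=b'(1\otimes c).
\end{equation}

\smallskip
\noindent{\bf III. Reduction to a free abelian group.}
Let $d\in uLu$ be nonzero and homogeneous, with support $f_d$. Then $uf_d=f_d$, so $f_du$ is a nonzero idempotent of $uL_\ep u$, and hence $f_du=u$. Thus $ad=0$ implies $au=0$. In particular, products of nonzero homogeneous elements of $uLu$ are nonzero.

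So $uL_\ep u$ is a $\pi$-regular domain, that is, a division ring. It embeds in $\M_n(R)$. Specialising the Laurent variable to $1$ preserves the rank of idempotents, so it also embeds in $\M_n(K)$. Hence $uL_\ep u$ is finite dimensional.

Let $\Sigma$ be the finite set of degrees occurring in $t$ or $t'$, and let $G$ be the group it generates. If $t_\ga\ne0$ and $0\neq d\in uL_gu$ with $g\in\Sigma$, then centrality of $t$ gives $d\,t_{g^{-1}\ga g}=t_\ga d\ne0$. The same holds for $t'$. So $G$ permutes $\Sigma$ by conjugation, and the centre of $G$ has finite index. By Schur's theorem the commutator subgroup of $G$ is finite. Hence $G$ has a finite normal subgroup $G_0$ with $G/G_0\cong\mathbb Z^k$.

This makes $D=\bigoplus_{g\in G}uL_gu$ a $\mathbb Z^k$-graded algebra. Its zero component $D_0$ is finite dimensional. Indeed, a nonzero $d\in uL_gu$ with $g\in G_0$ has a nonzero power in $uL_\ep u$, so $d$ is invertible in $uLu$ and $uL_gu=(uL_\ep u)d$.

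\smallskip
\noindent{\bf IV. The contradiction.}
The $\mathbb Z^k$-components of $t$ and $t'$ are central in $D$. Together with $u$ they generate a commutative Noetherian $\mathbb Z^k$-graded algebra $Z$. Let an indeterminate $\sigma$ of degree $0$ act on $B(u\otimes1)$ as $1\otimes c$. Splitting $B(u\otimes1)$ according to the cosets $\ga G$, we may regard it as a $\mathbb Z^k$-graded $Z[\sigma]$-module.

The annihilator of $b'$ lies in an associated prime $\mathfrak p$ of this module. Associated primes of $\mathbb Z^k$-graded modules are graded, and $\mathfrak p$ contains $u-p$ and $t-\sigma$ by \eqref{eigen}. Let $\mathfrak q\subseteq\mathfrak p\cap Z$ be a minimal prime of $Z$. It is graded too, and $p\notin\mathfrak q$. So $t$ is a unit of the graded domain $Z/\mathfrak q$, and is therefore homogeneous there. Its degree is $0$, because $t=\sigma$ in $Z[\sigma]/\mathfrak p$.

As $D_0$ is finite dimensional, $P(t)\in\mathfrak q$ for a nonzero polynomial $P$ over $K$. Since $\mathfrak q$ is minimal, $zP(t)^m=0$ for some $z\notin\mathfrak q$ and some $m$. Then $zp$ is a nonzero element of $J$ killed by $P(T)^m$. This is impossible, since $J$ is torsion-free over $R$ and $P(c)\ne0$.
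\end{proof}

\subsection{Main Theorem}

We can now assemble the pieces.

\begin{theorem}\label{main}
Let $E$ be an arbitrary graph, $K$ a field, and $L=\bigoplus_{\ga\in\Ga}L_\ga$ a grading of the $K$-algebra $L=\LL_K(E)$. Suppose that $\Ga$ is locally residually finite (for example, abelian), or that $\Ga$ is arbitrary and the grading is compatible. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $L$ is graded von Neumann regular;
\item $L_\ep$ is von Neumann regular;
\item $L_\ep$ is $\pi$-regular;
\item $L_\ep$ is algebraic over $K$;
\item every finitely generated subalgebra of $L_\ep$ is finite dimensional.
\end{enumerate}
If $K$ is perfect, they are also equivalent to
\begin{enumerate}[\upshape(6)]
\item $L_\ep$ is a directed union of finite dimensional semisimple subalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)$ hold for every graded algebra. We assume (3) and prove (1), (5) and (6).

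\smallskip
\noindent{\bf I. Graded modules are transient.}
Let $B$ be a graded right $\Lambda$-module and let $b=b\Phi_F$.

Suppose first that Proposition~\ref{long} applies to $F$. Choose $\ell$ and $n$ such that $\alpha_\ga\in\cP_\ell$ for all $\ga$ and all paths $\alpha$ of length $n$ in $F$. Write $b=\sum_{g\in S}b_g$ with $S$ finite. From $b=b\Phi_F^n$ we get
\[
b_h=\sum_{g\in S}\sum_\alpha b_g\,(\alpha_{g^{-1}h}\otimes\alpha^*),\qquad h\in S.
\]
Substitute this equation into itself repeatedly. The first factors that appear are entries of longer and longer products of the matrices $\alpha_{g^{-1}h}\,\mathbf e_{g,h}$. By Lemma~\ref{nil} they are eventually zero, so $b=0$. This settles the compatible case.

In the other case write $F=F_1\sqcup F_2$, where $F_2$ consists of the edges of $F$ on cycles without exits. Then $\Phi_{F_2}\Phi_{F_1}=0$, so
\[
1-\Phi_F=(1-\Phi_{F_2})(1-\Phi_{F_1}).
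\]
The previous paragraph applies to $F_1$ and gives $b=b\Phi_{F_2}$. Let $m$ be a common multiple of the lengths of the cycles that meet $F_2$. Then $\Phi_{F_2}^m=\sum_vc_v\otimes c_v^*$, where the $c_v$ are powers of cycles without exits based at distinct vertices $v$. So $b$ is the sum of the elements $b(v\otimes v)$, and $b(v\otimes v)$ is fixed by $c_v\otimes c_v^*$. By Proposition~\ref{cycle}, $b=0$.

\smallskip
\noindent{\bf II. Graded regularity.}
Let $x_1,\dots,x_m\in L_\ga$. The submodule $\fa$ of Lemma~\ref{factor}(3) is graded, so $\Lambda^m/\fa$ is transient by I. Hence \eqref{theta} has a solution and each $x_i$ is regular. This proves (1).

\smallskip
\noindent{\bf III. Local finiteness.}
Let $x_1,\dots,x_m\in L_\ep$ and $\xi=(\delta(x_j))_j$. The submodule $\xi\Lambda$ is graded. By I and Lemma~\ref{factor}(2), $\xi=\xi\omega$ for some $\omega\in\Omega$. Writing $1-\omega=\sum a_i\otimes b_i$, we have
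\begin{equation}\label{sep}
\sum_ia_ib_i=1,\qquad \sum_ix_ja_i\otimes b_i=\sum_ia_i\otimes b_ix_j\quad\text{for all }j.
\end{equation}
We now use the classical argument for separable algebras (compare~\cite{V}). Take the $b_i$ linearly independent. By the second equation, the span of the $a_i$ is a left module over the algebra generated by the $x_j$. By the first, this finite dimensional module is faithful. This proves (5).

\smallskip
\noindent{\bf IV. Local semisimplicity.}
Let $K$ be perfect. Equations \eqref{sep} remain true if we keep only the components of $1-\omega$ in the spaces $\tL_g\otimes\tL_{g^{-1}}$, and the second equation holds for each $g$ separately. So we may assume that $a_i\in\tL_{g_i}$ and $b_i\in\tL_{g_i^{-1}}$.

Consider matrices over $\tL$ indexed by the $g_i$ and one new index $0$. Put $e_0=\mathbf e_{0,0}$, and identify $x_j$, $a_i$, $b_i$ with $x_je_0$, $a_i\mathbf e_{0,g_i}$, $b_i\mathbf e_{g_i,0}$. Then \eqref{sep} holds for these matrices, with $e_0$ in place of $1$. Let $C$ be the subalgebra of $\tL_\ep e_0$ generated by $e_0$, the $x_j$ and the $a_ib_k$. It is finite dimensional by III. So
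\[
W=K1+C+\sum_iCa_i+\sum_ib_iC+\sum_{i,k}b_iCa_k
\]
is a finite dimensional algebra, with $e_0We_0=C$.

By the Wedderburn--Malcev theorem, the radical of $W$ has a semisimple complement $W_0$ containing $e_0$. Let $\phi:W\to W_0$ be the projection. The element $u=\sum a_i\phi(b_i)$ lies in $C$ and is congruent to $e_0$ modulo the radical, so it is a unit of $C$. By \eqref{sep}, $x_ju=u\phi(x_j)$. Thus all $x_j$ lie in the semisimple subalgebra $u(e_0W_0e_0)u^{-1}$ of $\tL_\ep$. Its intersection with the ideal $L_\ep$ is again semisimple. This proves (6).
\end{proof}

\subsection{Conclusion}

The theorem extends to arbitrary coefficient rings. For the canonical grading, the following statement is L\"annstr\"om's theorem~\cite{La}.

\begin{corollary}
Let $R$ be a nonzero unital ring with centre $k$, and let $E$ be a nonempty graph. Take a grading of the $k$-algebra $\LL_k(E)$ that is compatible or has a locally residually finite group, and extend it to $\LL_R(E)=R\otimes_k\LL_k(E)$. Then $\LL_R(E)$ is graded regular if and only if $R$ is regular and $\LL_k(E)_\ep$ is integral over $k$.
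\end{corollary}

\begin{proof}
Suppose $\LL_R(E)$ is graded regular. Let $r\in R$, let $v$ be a vertex, and let $u$ be the $\ep$-component of a local unit for all the $v_\ga$. Then $uv=vu=v$, and an equation $ru=(ru)y(ru)$ gives $rv=r(vyv)r$. Regard both sides as functions on the graph groupoid and evaluate at a boundary path starting at $v$. This shows that $r$ is regular.

So in both directions we may assume that $R$ is regular. Then $k$ is regular. For each maximal ideal $\mathfrak m$ of $k$, the localisation $K=k_{\mathfrak m}$ is a field and $R_{\mathfrak m}$ is a nonzero regular $K$-algebra. Regularity and integrality of an element can both be tested at the maximal ideals of $k$. It therefore suffices to show, for $L=\LL_K(E)$ and a nonzero regular $K$-algebra $R$, that $R\otimes L$ is graded regular if and only if $L_\ep$ is algebraic.

If $R\otimes L$ is graded regular, then so is $L$, as we see by applying a linear functional $R\to K$ with $1\mapsto1$. So $L_\ep$ is algebraic by Theorem~\ref{main}.

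Conversely, let $x=\sum r_i\otimes x_i$ with $x_i\in L_\ga$, and put $A=R\otimes\tL$. Step II above provides $\theta,\theta'$ as in \eqref{theta}, and $x\theta=\theta'x$ in $A\otimes_RA$. All $R$-modules are flat, so this element lies in $xA\otimes_RAx$. Multiplying out gives $x\in xAx$, and hence $x$ is regular in $R\otimes L$.
\end{proof}

Cycles without exits do need separate treatment. Let $E$ consist of two disjoint loops $x$ and $y$ at vertices $v$ and $w$, and let $\operatorname{char}K\ne2$. Then $L$ is the group algebra of $\mathbb Z\times\mathbb Z/2$, with generators $x+y^*$ and $v-w$. For the resulting grading $L_\ep=K$, and $L$ is graded regular. But the homogeneous components of $x^n$ are $\frac12\big(x^n\pm(y^*)^n\big)$, so the conclusion of Proposition~\ref{long} fails.

Finally, residual finiteness was used only to apply Lemma~\ref{core}. We do not know whether Theorem~\ref{main} holds for non-compatible gradings by groups that are not locally residually finite.

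\end{document}
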